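\documentclass[11pt,a4paper]{article}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\title{Leray weak solutions of the incompressible Navier Stokes system on exterior domains via the lattice Boltzmann method}
\author{Claude}
\date{Autonomous unpublished manuscript}
\newcommand{\e}{\varepsilon}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\VV}{\mathbb{V}}
\newcommand{\ue}{u^{\varepsilon}}
\newcommand{\re}{r^{\varepsilon}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\dive}{\mathop{\mathrm{div}}}
\newcommand{\dist}{\mathop{\mathrm{dist}}}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
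\numberwithin{equation}{section}

\begin{document}
\maketitle

\begin{abstract}
The lattice Boltzmann method is a fully discrete, explicit form of artificial compressibility. We prove that its entropy stable versions, on the standard lattices D2Q9, D3Q19, D3Q27 and with the bounce-back rule at the wall, converge along subsequences to Leray weak solutions of the incompressible Navier Stokes equations with no-slip condition. The result is global in time and holds for every solenoidal datum of finite energy, in bounded and exterior domains with edges and corners. In an exterior domain the convergence is locally strong, whether or not the obstacle is trapping. Velocity averaging fails for finitely many velocities, and we replace it by the Loomis--Whitney inequality. We also identify all the grid oscillations that can survive in the limit, and show that they obey a scalar equation which prevents their creation, even after a singularity of the flow.
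\end{abstract}

\section{Introduction}

The subject of this paper is the approximation of weak solutions of the Navier Stokes equations in a domain $\Omega\subset\R^d$, $d=2,3$. The case we have chiefly in mind is the exterior of a compact obstacle, such as a wing, a vehicle or a sedimenting particle. Such bodies are seldom convex and usually have edges. The equations are
\begin{equation}\label{NS}
\begin{cases}
\partial_t u+\dive(u\otimes u)+\nabla p=\nu\Delta u,\qquad \dive u=0, & x\in\Omega,\ t>0,\\
u|_{\partial\Omega}=0,\qquad u(\cdot,0)=u_0 .
\end{cases}
\end{equation}
Let $\HH$ and $\VV$ be the closures in $L^2$ and in $H^1$ of the solenoidal fields of class $C_c^\infty(\Omega)$. We use the following notion of solution, which goes back to Leray \cite{Le}.

\begin{definition}
Let $u_0\in\HH$. A field $u\in C_w([0,\infty);\HH)\cap L^2_{loc}([0,\infty);\VV)$ is a Leray weak solution of \eqref{NS} if
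\[
\int_0^\infty\!\!\int_\Omega\big(u\cdot\partial_t\psi+(u\otimes u-\nu\nabla u):\nabla\psi\big)\,dxdt+\int_\Omega u_0\cdot\psi(\cdot,0)\,dx=0
\]
for all solenoidal $\psi\in C_c^\infty(\Omega\times[0,\infty))$, and if for all $t\ge0$
\begin{equation}\label{EI}
\frac12\int_\Omega|u(x,t)|^2dx+\nu\int_0^t\!\!\int_\Omega|\nabla u|^2dxds\le\frac12\int_\Omega|u_0|^2dx .
\end{equation}
\end{definition}

The constraint $\dive u=0$ is costly in computations. Chorin \cite{Ch} and Temam \cite{Te} proposed to relax it to an evolution equation for the pressure, at the price of fast acoustic waves. Donatelli and Marcati used Strichartz estimates to show that this artificial compressibility approximation converges to Leray solutions in $\R^3$ \cite{DM06} and outside a smooth strictly convex obstacle \cite{DM}, in the latter case with an additional boundary condition on the pressure. The local energy inequality for such limits is studied in \cite{DS,BS}. In these works the approximating problem is still a nonlinear system of partial differential equations, which remains to be discretized.

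One of the most widely used realizations of the idea is the lattice Boltzmann method \cite{QHL,CD}; see \cite{HDC} for its relation with Chorin's scheme. Finitely many populations move along the links of a grid, collide at the nodes and bounce back from the wall. No linear system is solved and no boundary value is assigned to the pressure. The convergence theorems for this method assume a smooth solution and expand around it: see Junk and Yong \cite{JYo} for continuous space and time, and Junk and Yang \cite{JYa} for the discrete scheme. For related hyperbolic approximations there are results in two dimensions \cite{BNP} or for short times \cite{BN,Gu}, and scalar equations can be treated by monotonicity \cite{ELR}. On the other hand, Leray solutions have been derived from kinetic equations with a continuum of velocities, in the program of Bardos, Golse and Levermore \cite{BGL} carried out by Saint-Raymond \cite{SR} and by Golse and Saint-Raymond \cite{GSR}. Quastel and Yau \cite{QY} obtained global weak solutions from a stochastic lattice gas. As far as we know, no such theorem has been proved for a lattice Boltzmann scheme.

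Here we prove one. It applies to every collision rule that conserves mass and momentum, dissipates the Boltzmann entropy and satisfies a consistency condition near the state of rest. This includes the entropic schemes of \cite{KFO,BYCW,AKO} at every positive viscosity, and the usual polynomial schemes supplemented by an entropy test. It does not include polynomial schemes without such a test, which have no $H$-theorem \cite{YL}. We take from \cite{BGL,GSR} the scaled relative entropy and the square root renormalization. Three difficulties remain.

The first is concentration of kinetic energy. In \cite{GSR} it is excluded by velocity averaging, which is false for a finite set of velocities. We observe that a local equilibrium which is far from rest is so in $d+1$ affinely independent populations. Each of these is nearly constant along its own characteristics, and the Loomis--Whitney inequality then yields higher integrability. This mechanism is akin to Serre's compensated integrability \cite{Se}.

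The second is peculiar to the grid. Standard lattices conserve spurious ``staggered'' momenta, found by Zanetti \cite{Za}, who studied their hydrodynamics formally for lattice gases. The entropy therefore gives no compactness in space, and for general data of bounded entropy the limit is in fact not a Leray solution. We show that the staggered momenta are the only defect of compactness in space, derive their equation up to the wall, and prove by an $L^1$ estimate that they vanish forever if they vanish initially.

The third is the presence of acoustic waves. We treat them by the local method of Lions and Masmoudi \cite{LM} and, in exterior domains, by the RAGE theorem, as Feireisl \cite{Fe} did for compressible fluids.

The paper is arranged in the following way. Section 2 contains notations and elementary lemmas. In Section 3 we describe the scheme and state the results. Section 4 gives the bounds that follow from the entropy. In Section 5 we exclude concentrations and describe the oscillations. Section 6 deals with the balance laws and the staggered momenta, and Section 7 with the acoustic waves. The proofs are completed in Section 8.

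\section{Notations and Preliminaries}

\subsection{Domains and grid functions}
From now on $\Omega$ is either $\R^d$ or a connected open set with compact Lipschitz boundary, hence a bounded or an exterior domain. We assume that $\partial\Omega$ is of class $C^1$ outside a closed set $\Gamma\subset\partial\Omega$ of finite $(d-2)$-dimensional Hausdorff measure. Polyhedral obstacles are allowed.

Since $\Gamma$ has zero capacity \cite{EG}, the restrictions of functions in $C_c^\infty(\R^d\setminus\Gamma)$ are dense in $H^1(\Omega)$. It is classical \cite[Chapter III]{Ga} that $\VV$ consists of the solenoidal fields in $H^1(\R^d)$ vanishing a.e.\ outside $\Omega$. Likewise $\HH$ consists of the solenoidal fields in $H_0(\dive)$, the closure of $C_c^\infty(\Omega)^d$ for the norm $\|\psi\|_{L^2}+\|\dive\psi\|_{L^2}$.

The nodes of the grid are the points $(x,t)$ with $x\in\e\Z^d$ and $t\in\{0,\e^2,2\e^2,\dots\}$. The parameter $\e$ runs through a sequence tending to zero. A grid function is identified with the function which is constant on the cells $(x+[0,\e)^d)\times[t,t+\e^2)$. We write
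\[
(a,\varphi)_\e=\e^d\sum_{x\in\e\Z^d}a(x)\varphi(x),\qquad D_ty(t)=\frac{y(t+\e^2)-y(t)}{\e^2},
\]
and we introduce the alternating signs
\[
\chi_\alpha(x,t)=(-1)^{x_\alpha/\e+t/\e^2},\qquad \alpha=1,\dots,d .
\]
Repeated indices are not summed. Constants $C$ never depend on $\e$.

\subsection{Velocities and equilibria}
The set of velocities $\C$ and the weights $w=(w_c)_{c\in\C}$ are one of the following.
\begin{itemize}
\item D2Q9, D3Q27: $\C=\{-1,0,1\}^d$ and $w_c=(2/3)^d\,4^{-|c|^2}$.
\item D3Q19: $\C=\{c\in\{-1,0,1\}^3:|c|^2\le2\}$ and $w_c=\frac13,\frac1{18},\frac1{36}$ for $|c|^2=0,1,2$.
\end{itemize}
For $a=(a_c)$ we put $\av a=\sum_cw_ca_c$ and $|a|=\av{a^2}^{1/2}$. Odd moments vanish, $\av1=1$, and
\begin{equation}\label{mom}
\av{c_\alpha c_\beta}=\tfrac13\delta_{\alpha\beta},\qquad
\av{c_\alpha c_\beta c_\gamma c_\lambda}=\tfrac19(\delta_{\alpha\beta}\delta_{\gamma\lambda}+\delta_{\alpha\gamma}\delta_{\beta\lambda}+\delta_{\alpha\lambda}\delta_{\beta\gamma}).
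\end{equation}
We denote by $a^{(2)}$ the orthogonal projection of $a$ on the span of the functions $c_\alpha c_\beta-\frac13\delta_{\alpha\beta}$, and we put $a^\perp=a-a^{(2)}$.

A state is a vector $f\in(0,\infty)^\C$. Its density and velocity are $\varrho=\sum f_c$ and $v=\varrho^{-1}\sum cf_c$. The relative entropy satisfies
\begin{equation}\label{hell}
H(f|f')=\sum_c\Big(f_c\log\frac{f_c}{f'_c}-f_c+f'_c\Big)\ge\sum_c\big(\sqrt{f_c}-\sqrt{f_c'}\big)^2,
\end{equation}
and we write $H(f)=H(f|w)$. The equilibrium $M=M[f]$ is the minimizer of $H$ among states with the same $\varrho$ and $v$. It has the form
\begin{equation}\label{exp}
M_c=w_ce^{\ell(c)},\qquad \ell\ \text{affine},
\end{equation}
and consequently $H(f)=H(M)+H(f|M)$. Taylor's formula and \eqref{mom} give
\begin{equation}\label{tay}
M_c=\varrho w_c\Big(1+3c\cdot v+\tfrac92(c\cdot v)^2-\tfrac32|v|^2+O(|v|^3)\Big).
\end{equation}
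The remainder is uniform over all states, because $0<M_c\le\varrho$ and $|v|\le\sqrt d$.

\subsection{Preliminary lemmas}
By a \emph{basis} we mean a set $B\subset\C$ of $d+1$ affinely independent velocities. There is $\kappa_0>0$ such that, for every basis and every complex affine function $\ell$,
\begin{equation}\label{basis}
\max_B|\ell(c)|\ge\kappa_0\max_\C|\ell(c)| .
\end{equation}
In the torus $(\R/2\pi\Z)^{d+1}$, with variables $(\xi,\vartheta)$, consider the set
\[
\Sigma=\{(0,0),(\pi e_1,\pi),\dots,(\pi e_d,\pi)\}.
\]

\begin{lemma}\label{geo}
\begin{itemize}
\item[{\bf(a)}] For every complex affine $\ell$ there is an affine hyperplane $\mathcal P$ such that $|\ell(c)|\ge\kappa_0\max_{c'\in\C}|\ell(c')|$ for all $c\in\C\setminus\mathcal P$.
\item[{\bf(b)}] For every affine hyperplane $\mathcal P$, the set $\C\setminus\mathcal P$ contains a basis.
\item[{\bf(c)}] For every affine hyperplane $\mathcal P$,
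\[
\dist((\xi,\vartheta),\Sigma)\le C\max_{c\in\C\setminus\mathcal P}|e^{i(c\cdot\xi+\vartheta)}-1| .
\]
\end{itemize}
\end{lemma}
\begin{proof}
By \eqref{basis} the set where the inequality in (a) fails contains no basis, so it lies in a hyperplane. A hyperplane contains at most $3^{d-1}$ points of $\{-1,0,1\}^d$, and $\C$ has more than $2\cdot3^{d-1}$ points. This gives (b).

Let $\Lambda$ be the maximum in (c), and suppose that $\mathcal P\ne\{c_\beta=0\}$. Then some $a\in\{0\}\cup\{e_\gamma:\gamma\neq\beta\}$ lies outside $\mathcal P$. So does at least one of the velocities $a\pm e_\beta$, and therefore $|e^{i\xi_\beta}-1|\le2\Lambda$. If $\mathcal P$ is not a coordinate hyperplane, we get $\xi=O(\Lambda)$ and then $\vartheta=O(\Lambda)$, modulo $2\pi$. If $\mathcal P=\{c_\alpha=0\}$, we get $\xi_\beta=O(\Lambda)$ for $\beta\ne\alpha$, while $c=\pm e_\alpha$ gives $\vartheta\pm\xi_\alpha=O(\Lambda)$. Hence $(\xi_\alpha,\vartheta)$ is within $O(\Lambda)$ of $(0,0)$ or of $(\pi,\pi)$.
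\end{proof}

A \emph{$c$-characteristic} is a line of grid points $(x+k\e c,t+k\e^2)$, $k\in\Z$. The next lemma is the Loomis--Whitney inequality \cite{LW}, applied on each of the finitely many cosets of the lattice generated by the vectors $(\e c,\e^2)$, $c\in B$.

\begin{lemma}\label{LWl}
Let $B$ be a basis. For $c\in B$ let $A_c\ge0$ be constant on each $c$-characteristic, and let $\|A_c\|$ be the sum of its values over these characteristics. Then
\[
\sum_{x,t}\prod_{c\in B}A_c(x,t)^{1/d}\le C\prod_{c\in B}\|A_c\|^{1/d}.
\]
\end{lemma}

We shall also need the RAGE theorem for an operator of rank one \cite[Theorem XI.115]{RS}.

\begin{lemma}\label{rage}
Let $\mathcal L$ be a skew-adjoint operator in a Hilbert space, and let $\Phi$ be orthogonal to all its eigenvectors. Then
\[
\lim_{L\to\infty}\ \sup_{\|W\|\le1}\frac1L\int_0^L|(e^{\tau\mathcal L}W,\Phi)|^2d\tau=0 .
\]
\end{lemma}

\section{Approximating system and main result}

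The unknown is a state $f(x,t)$ at each node with $x\in\Omega_\e=\Omega\cap\e\Z^d$. A time step consists of a collision $f\mapsto f^*$ at each node, followed by streaming:
\begin{equation}\label{LB}
f_c(x+\e c,t+\e^2)=f^*_c(x,t)\qquad\text{if }x+\e c\in\Omega .
\end{equation}
At the wall we use the standard half-way bounce-back rule
\begin{equation}\tag{\bf BC}\label{BC}
f_{-c}(x,t+\e^2)=f_c^*(x,t)\qquad\text{if }x+\e c\notin\Omega .
\end{equation}
At the nodes outside $\Omega$ we set $f=f^*=w$.

The collision is a map from states to states, independent of $\e$. Fix $\omega\in(0,2)$ and $\kappa\in(0,1)$, and put $n_c=(f_c-M_c)/w_c$, $n_c^*=(f^*_c-M_c)/w_c$, where $M=M[f]$. We assume the following.
\begin{itemize}
\item[{\bf(C1)}] $f^*$ has the same density and velocity as $f$.
\item[{\bf(C2)}] $H(f^*|M)\le(1-\kappa)H(f|M)$.
\item[{\bf(C3)}] As $f\to w$,
\[
|n^{*(2)}-(1-\omega)n^{(2)}|+\big(|n^{*\perp}|-|n^\perp|\big)_+=o\big(|n|+|f-w|^2\big).
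\]
\end{itemize}
Condition (C3) says that near rest the stress relaxes at the rate $\omega$, and that the higher moments are not amplified. The viscosity will be
\begin{equation}\label{visc}
\nu=\frac13\Big(\frac1\omega-\frac12\Big),
\end{equation}
which can be any positive number.

\begin{remark}\label{ex}
Here are three collisions satisfying (C1)--(C3).

(a) The BGK rule $f^*=f+\omega(M-f)$ with $\omega\le1$. Condition (C2) follows from convexity.

(b) The entropic rule $f^*=f+\frac\omega2a(f)(M-f)$ of \cite{KFO,BYCW}, for any $\omega\in(0,2)$. Here $a(f)>1$ is the largest $a$ such that $f+a(M-f)$ is nonnegative and has entropy at most $H(f)$, and $a(f)=2$ if $f=M$. The function $h(s)=H(f+s(M-f)|M)$ is convex, with $h(1)=0$ and $h(a)\le h(0)$. This gives (C2) with $\kappa=\min\{\frac\omega2,1-\frac\omega2\}$. As $f\to w$ we have $h(s)=(\frac12+o(1))(1-s)^2|n|^2$ for bounded $s$. Hence $a(f)\to2$, which gives (C3).

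(c) The usual BGK rule, with $M$ replaced by the polynomial in \eqref{tay}, or its variant with a different rate in $(0,2)$ for the odd part. One accepts its result if it is positive and satisfies (C2), and uses (b) otherwise.
\end{remark}

The approximate velocity and the density fluctuation are
\begin{equation}\label{ue}
\ue=\frac{\sqrt\varrho\,v}{\e},\qquad \re=\frac{2(\sqrt\varrho-1)}{\e}.
\end{equation}
With $p^\e=(\varrho-1)/(3\e^2)$, conservation of mass reads formally $3\e^2\partial_tp^\e+\dive\ue=0$, which is the equation of artificial compressibility. The role of the energy is played by
\[
E^\e(t)=\frac1{\e^2}\int_{\R^d}H(f(x,t))\,dx .
\]
Given $u_0\in\HH$, we require that
\begin{equation}\tag{\bf ID}\label{ID}
\ue(\cdot,0)\to u_0\ \text{ strongly in }L^2(\R^d),\qquad E^\e(0)\to\frac32\int_\Omega|u_0|^2dx .
\end{equation}
Such data exist for every $u_0$. For instance take $f_c=w_c(1+3\e\,c\cdot u_0^\e)$, where $u_0^\e$ is the cell average of $u_0$, truncated at size $\e^{-1/2}$. We can now state the main result.

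\begin{theorem}\label{main}
Let $f$ solve \eqref{LB}, \eqref{BC}, and assume {\rm(C1)--(C3)} and \eqref{ID}. Every sequence $\e\to0$ has a subsequence for which the following holds.
\begin{itemize}
\item[{\bf(i)}] $\ue\rightharpoonup u$ weakly-$*$ in $L^\infty(0,\infty;L^2(\R^d))$, where
\[
u\in C_w([0,\infty);\HH)\cap L^2_{loc}([0,\infty);\VV).
\]
\item[{\bf(ii)}] $u$ is a Leray weak solution of \eqref{NS} with the viscosity \eqref{visc}.
\item[{\bf(iii)}] If $\Omega$ is an exterior domain or $\R^d$, then $\ue\to u$ and $\re\to0$ strongly in $L^2(K\times(0,T))$, for every $T$ and every compact $K\subset\overline\Omega\setminus\Gamma$.
\item[{\bf(iv)}] $\ue(t)\to u(t)$ strongly in $L^2(\R^d)$ at every time $t$ at which \eqref{EI} is an equality.
\end{itemize}
\end{theorem}

\begin{remark}
For $d=2$ the Leray solution is unique and satisfies the energy equality. For $d=3$ the same is true as long as a strong solution exists \cite[Chapter V]{So}. In these cases the whole family converges, strongly in $L^2$ at each time.
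\end{remark}

Theorem \ref{main} will be deduced from a description of the limit for all data of bounded energy.

\begin{theorem}\label{gen}
Replace \eqref{ID} by $E^\e(0)\le C$. Along a subsequence let $u$, $\sigma_\alpha$ be the weak limits of $\ue$, $\chi_\alpha\ue_\alpha$, and let $u_0$, $\sigma_{\alpha,0}$ be the weak limits of their initial values. Then for every $T$ we have $u\in L^2(0,T;\VV)$ and $\sigma_\alpha\in L^2(0,T;H^1(\Omega))$. With these initial data, they are weak solutions of
\begin{align}
&\partial_tu+\dive\Big(u\otimes u+\sum_\alpha\sigma_\alpha^2\,e_\alpha\otimes e_\alpha\Big)+\nabla p=\nu\Delta u,\label{lu}\\
&\partial_t\sigma_\alpha+\dive\big(\sigma_\alpha b^\alpha-\nu A^\alpha\nabla\sigma_\alpha\big)=0,\label{ls}
\end{align}
where $b^\alpha=u+2u_\alpha e_\alpha$ and $A^\alpha=I+\frac72e_\alpha\otimes e_\alpha$. Equation \eqref{lu} is tested with solenoidal fields in $C_c^\infty(\Omega)$. Equation \eqref{ls} is tested with all functions in $H^1(\Omega)$, that is, it holds with zero flux at the wall.
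\end{theorem}

\begin{remark}
The additional stress really occurs, so the strong convergence in \eqref{ID} matters. Take $f_c(\cdot,0)=w_c(1+3\e c_1\chi_1s)$ with $0\ne s\in C_c^\infty(\Omega)$. Then $u_0=0$, $\sigma_{1,0}=s$, and the other $\sigma_\alpha$ vanish by Proposition \ref{uniq} below. If $u$ were zero, then $\sigma_1$ would be continuous in time with values in $L^2$, and \eqref{lu} would force $\partial_1\partial_2(s^2)=0$. This is impossible, so the limit is not the Leray solution with datum zero.
\end{remark}

\section{Energy estimates}

In Sections 4--7 we assume only (C1)--(C3) and $E^\e(0)\le C$. To shorten the formulas we omit the index $\e$ on the following fluctuations:
\begin{gather*}
f_c=w_c(1+\e F_c)=w_c\big(1+\tfrac\e2g_c\big)^2,\qquad f_c^*=w_c(1+\e F_c^*),\\
\eta=\av F=\frac{\varrho-1}\e,\qquad m=\av{cF}=\frac{\varrho v}\e,\\
N=\e^{-2}n,\qquad N^*=\e^{-2}n^*,\qquad q=\e^{-2}H(f|M)^{1/2}.
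\end{gather*}
All of them vanish at the nodes outside $\Omega$. By \eqref{tay},
\begin{gather}
F=\eta+3c\cdot m+\e(R+N),\qquad F^*=\eta+3c\cdot m+\e(R+N^*),\label{dec}\\
R_c=\tfrac92(c\cdot\ue)^2-\tfrac32|\ue|^2+O(|v||\ue|^2),\label{R}
\end{gather}
where $R$, $N$ and $N^*$ are orthogonal to the affine functions of $c$.

\begin{proposition}\label{ener}
At every grid time $t$,
\begin{equation}\label{ent}
E^\e(t)+\e^{-4}\int_0^t\!\!\int\big(H(f|M)-H(f^*|M)\big)dxds=E^\e(0).
\end{equation}
Moreover, for all $t\ge0$ and $L\ge2$,
\begin{gather}
\|g(t)\|_{L^2(\R^d)}+\|q\|_{L^2(\R^d\times(0,\infty))}\le C,\qquad \int_{\{\e|g|>L\}}|g|^2dx\le\frac C{\log L},\label{b1}\\
|\ue|+|\re|\le C|g|,\qquad |m-\ue|+|\eta-\re|+|F-g|\le C\e|g|^2,\label{b2}\\
|R|\le C|g|^2,\qquad |N|+|N^*|\le C(1+\e|g|)q .\label{b3}
\end{gather}
Finally, if $x$ and $x+\e c$ belong to $\Omega_\e$, then
\begin{equation}\label{tr}
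|g_c(x+\e c,t+\e^2)-g_c(x,t)|\le C\e\,q(x,t).
\end{equation}
\end{proposition}
\begin{proof}
The rules \eqref{LB}, \eqref{BC} permute the pairs $(x,c)\in\Omega_\e\times\C$ and preserve $w_c$, so they preserve the total entropy. By (C1), a collision lowers $H$ by $H(f|M)-H(f^*|M)$. This is \eqref{ent}. The bounds \eqref{b1} follow from (C2), \eqref{hell} and the growth of $s\log s$.

Put $s_c=1+\frac\e2g_c$. Then $\sqrt\varrho=|s|$, so $|\re|\le|g|$. Also
\[
\varrho v=\tfrac12\av{c\,(s_c-s_{-c})(s_c+s_{-c})}=O(\e|g|\sqrt\varrho).
\]
This gives \eqref{b2}, and then the bound on $R$. By \eqref{hell} and (C2), both $\sqrt{f_c}$ and $\sqrt{f_c^*}$ are within $\e^2q$ of $\sqrt{M_c}$. Since $f_c,f_c^*,M_c\le\varrho$, we obtain the bounds on $N$ and $N^*$, as well as \eqref{tr}.
\end{proof}

Set $\mu(t)=1+\|q(t)\|_{L^2}$. It is bounded in $L^2(0,T)$, and $\e\mu\le C$ because $q$ is constant on each time step. For bounded sets $K$ we have
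\begin{equation}\label{L1}
\|(F,F^*)(t)\|_{L^1(K)}\le C,\qquad \|(R,N,N^*)(t)\|_{L^1(K)}\le C\mu(t).
\end{equation}

\begin{corollary}\label{good}
There are numbers $L_\e\to\infty$, with $\e L_\e\to0$, such that the sets $G=\{|g|\le L_\e\}$ have the following properties on $\R^d\times(0,T)$. The functions $\one_G(N,N^*)$ are bounded in $L^2$, the functions $\one_{G^c}(N,N^*)$ tend to zero in $L^1$, and
\begin{equation}\label{cons}
\one_G\Big(\big|\tfrac12(N+N^*)^{(2)}+3\nu(N^*-N)^{(2)}\big|+\big(|N^{*\perp}|-|N^\perp|\big)_+\Big)\to0\quad\text{in }L^2 .
\end{equation}
\end{corollary}
\begin{proof}
The time sections of $G^c$ have measure at most $CL_\e^{-2}$. So the first two statements follow from \eqref{b1} and \eqref{b3}. By \eqref{visc}, the first vector in \eqref{cons} equals $\omega^{-1}(N^{*(2)}-(1-\omega)N^{(2)})$. By (C3), the expression in \eqref{cons} is therefore at most $C\varpi(C\e L_\e)(q+L_\e|g|)$, where $\varpi(s)\to0$ as $s\to0$. It suffices to let $L_\e$ grow slowly enough.
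\end{proof}

\section{Estimates along the characteristics}

\subsection{Absence of concentrations}
Estimate \eqref{tr} controls each population in one direction only. The gain comes from the coupling of the populations in \eqref{exp}.

\begin{proposition}\label{equi}
For every $T$ and every compact $K\subset\R^d\setminus\Gamma$, the sequence $|g|^2$ is uniformly integrable on $K\times(0,T)$.
\end{proposition}
\begin{proof}
\emph{Step 1: transversality.} Let $\bar g=\min\{|g|,1/\e\}$. We have $|g|\le L\bar g$ where $\e|g|\le L$. By \eqref{b1} it is therefore enough to treat $\bar g^2$.

With $\ell$ as in \eqref{exp}, inequality \eqref{hell} gives
\[
\big|g_c-\tfrac2\e(e^{\ell(c)/2}-1)\big|\le C\e q .
\]
For real $s$, the quantities $\min\{2|e^{s/2}-1|,1\}$ and $\min\{|s|,1\}$ are comparable. Hence Lemma \ref{geo}(a),(b) gives
\begin{equation}\label{T1}
\bar g\le C\max_{B}\min_{c\in B}|g_c|+C\e q,
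\end{equation}
where the maximum is over all bases. Similarly \eqref{basis} gives, for each fixed basis $B$,
\begin{equation}\label{T2}
\bar g\le C\max_{c\in B}|g_c|+C\e q .
\end{equation}
The term $\e q$ tends to zero in $L^2$ and can be disregarded.

\emph{Step 2: the interior.} Fix $\zeta\in C_c^\infty(\Omega)$ and a basis $B$. Divide time into intervals $I_k$ of $\lceil1/\e\rceil$ steps, so that $|I_k|$ is comparable to $\e$. Put $Q_k=\e^{-1}\int_{I_k}\int q^2$. The sums of $|g|^2$ and of $q^2$ over the nodes of the slab $\R^d\times I_k$ are at most $C\e^{-d-1}$ and $\e^{-d-1}Q_k$.

Let $A_c$ be the maximum of $(\zeta g_c)^2$ on the part of a $c$-characteristic that lies in this slab. The maximum of a finite sequence is at most its mean plus its total variation. By \eqref{tr}, one step changes $\zeta g_c$ by at most $C\e(|g|+q)$. Summing over the characteristics and using the Cauchy--Schwarz inequality, we find
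\[
\|A_c\|\le C\e\Big(\sum|g|^2\Big)^{1/2}\Big(\sum(|g|^2+q^2)\Big)^{1/2}\le C\e^{-d}(1+Q_k)^{1/2}.
\]
A cell has volume $\e^{d+2}$, so Lemma \ref{LWl} yields
\[
\int_{I_k}\!\int\min_{c\in B}|\zeta g_c|^{2+2/d}dxdt\le C\e(1+Q_k)^{\frac{d+1}{2d}}\le C\e(1+Q_k).
\]
Since $\sum_k\e Q_k\le C$, the function $\min_B|\zeta g_c|$ is bounded in $L^{2+2/d}(\R^d\times(0,T))$. By \eqref{T1} the proposition holds for compact $K\subset\Omega$.

\emph{Step 3: the wall.} Let $x_0\in\partial\Omega\setminus\Gamma$. Near $x_0$ we have $\Omega=\{\Psi>0\}$, with $\Psi\in C^1$ and $\nabla\Psi\ne0$. By Lemma \ref{geo}(b) there are a basis $B$ and a ball $O$ centred at $x_0$ in which $|c\cdot\nabla\Psi|$ is bounded away from zero for all $c\in B$.

Take $\zeta\in C_c^\infty(O)$ and $c\in B$. The nodes of a $c$-characteristic in $(\Omega\cap O)\times[0,T]$ are consecutive. Following them in the direction of increasing $\Psi$, we arrive either at a zero of $\zeta$, or at the first or last time level. Hence, by \eqref{tr}, the sum over the characteristics of $\max(\zeta g_c)^2$ is at most
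\[
C\e^{-d}+C\e\sum_{x,\ t\le T}(|g|^2+q^2)\le C\e^{-d-1}.
\]
Each characteristic has at most $1+C\delta/\e$ nodes in $O\cap\{0<\Psi<\delta\}$. The integral of $(\zeta g_c)^2$ over the corresponding cells is thus at most $C(\delta+\e)$. Since $\delta$ is arbitrary, \eqref{T2} and Step 2 give the uniform integrability near $x_0$.
\end{proof}

We define the discrete stress by
\[
\Pi=\av{c\otimes c\,\big(R+\tfrac12(N+N^*)\big)} .
\]

\begin{corollary}\label{stress}
For every $T$ and every compact $K\subset\R^d\setminus\Gamma$, the sequence $\Pi$ is uniformly integrable on $K\times(0,T)$, and on this set
\begin{align}
g_c-\re-3c\cdot\ue&\to0\quad\text{in }L^2,\label{aff}\\
\Pi-\ue\otimes\ue+3\nu\av{c\otimes c\,(N^*-N)}&\to0\quad\text{in }L^1.\label{Pi}
\end{align}
\end{corollary}
\begin{proof}
The first statement follows from \eqref{b3} and Proposition \ref{equi}. The function in \eqref{aff} is $O(|g|)$, and it is $O(\e)$ in $L^1$ by \eqref{dec} and \eqref{b2}. So Vitali's theorem applies. Since $v$ is bounded and tends to zero in measure, the remainder in \eqref{R} tends to zero in $L^1$. Then \eqref{Pi} follows from \eqref{mom} and Corollary \ref{good}.
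\end{proof}

\subsection{Structure of the oscillations}
Let $j_\delta$ be a Friedrichs mollifier in $\R^d$, and set $J_\delta a(x)=(a,j_\delta(x-\cdot))_\e$ for $x\in\R^d$. We write
\[
U=J_\delta m,\qquad S_\alpha=J_\delta(\chi_\alpha m_\alpha).
\]
For fixed $\delta$, these functions and $J_\delta\eta$ are bounded together with their space derivatives, uniformly in $\e$ and $t$. The signs $\chi_\alpha$ and $\chi_\alpha\chi_\beta$, $\alpha\neq\beta$, alternate in a space direction. Hence the product of such a sign with any polynomial in $U$, $S$, $J_\delta\eta$ tends weakly to zero as $\e\to0$. We call these products \emph{alternating terms}.

\begin{proposition}\label{osc}
For every compact $K\subset\Omega\times(0,\infty)$,
\[
\lim_{\delta\to0}\limsup_{\e\to0}\Big(\|\re-J_\delta\eta\|_{L^2(K)}+\sum_\alpha\|\ue_\alpha-U_\alpha-\chi_\alpha S_\alpha\|_{L^2(K)}\Big)=0 .
\]
\end{proposition}
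\begin{proof}
By \eqref{b2} we may replace $\eta,m$ by $\re,\ue$ under $J_\delta$. We may also replace the mollified functions by the grid functions with the same nodal values. Take $\zeta\in C_c^\infty(\Omega\times(0,\infty))$ equal to $1$ near $K$. We use the Fourier transform on the space-time grid, with variables $(\xi,\vartheta)$, normalized to be an isometry on $L^2$. Put
\[
\ell(c)=\widehat{\zeta\re}+3c\cdot\widehat{\zeta\ue}.
\]
By \eqref{tr} and \eqref{aff} there are functions $h_1$, bounded in $L^2$, and $h_2$, tending to zero in $L^2$, such that for all $c$
\begin{equation}\label{four}
|e^{i(c\cdot\xi+\vartheta)}-1|\,|\widehat{\zeta g_c}|\le\e h_1,\qquad|\widehat{\zeta g_c}-\ell(c)|\le h_2 .
\end{equation}
Applying Lemma \ref{geo}(a),(c) at each frequency, we get
\[
\max_\C|\ell(c)|\le C\Big(\frac{\e h_1}{\dist((\xi,\vartheta),\Sigma)}+h_2\Big).
\]
So the part of $\zeta(\re,\ue)$ with frequencies at distance more than $L\e$ from $\Sigma$ has $L^2$ norm at most $C/L+o(1)$.

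Near $(\pi e_\alpha,\pi)$, the first factor in \eqref{four} is close to $2$ for $c=0$ and for $c=e_\beta$, $\beta\neq\alpha$. Hence $\widehat{\zeta\re}$ and $\widehat{\zeta\ue_\beta}$, $\beta\ne\alpha$, tend to zero in $L^2$ there.

The symbol of $J_\delta$ is bounded. It equals $1+O(\delta L)+o(1)$ for $|\xi|\le L\e$, and it is $o(1)$ within $L\e$ of any other point of $\{0,\pi\}^d$. The operator $\chi_\alpha J_\delta\chi_\alpha$ has the same symbol translated by $\pi e_\alpha$. The upper limit in the statement is therefore at most $C(1/L+\delta L)$, and we choose $L=\delta^{-1/2}$.
\end{proof}

\section{Balance laws and staggered momenta}

\subsection{Discrete balance laws}
Let $(x',c')$ be the destination of the population $(x,c)$. It is $(x+\e c,c)$ in \eqref{LB} and $(x,-c)$ in \eqref{BC}. In both cases
\begin{equation}\label{mid}
x'-\tfrac\e2c'=x+\tfrac\e2c .
\end{equation}
Thus no boundary term appears if test functions are evaluated at the midpoints of the links.

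We call a bounded weight $k(x,t,c)$ \emph{preserved} if $k(x',t+\e^2,c')=k(x,t,c)$, and \emph{reversed} if $k(x',t+\e^2,c')=-k(x,t,c)$. One checks directly the following facts.
\begin{itemize}
\item Even functions of $c$, and the weight $\chi_\alpha c_\alpha$, are preserved everywhere.
\item The weight $\chi_\alpha(1-c_\alpha^2)$ is reversed everywhere.
\item Away from the wall all functions $k(c)$ are preserved. So is $\chi_\alpha k(c)$, if $k$ vanishes for $c_\alpha=0$.
\end{itemize}
For $\varphi\in C_c^\infty(\R^d)$ put
\[
Y_k(t)=\e^d\sum_x\av{kF\,\varphi(x-\tfrac\e2c)}=(\av{kF},\varphi)_\e+O(\e),\qquad \bar F=\tfrac12(F+F^*).
\]

\begin{lemma}\label{bal}
If $k$ is preserved near the support of $\varphi$, then
\begin{equation}\label{Yk}
\e D_tY_k=(\av{k(N^*-N)},\varphi)_\e+(\av{kc\bar F},\nabla\varphi)_\e+O(\e^2\mu).
\end{equation}
Moreover, for $\varphi\in C_c^\infty(\R^d)$ and $\psi\in C_c^\infty(\Omega)^d$,
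\begin{align}
D_t\big[(\eta,\varphi)_\e+O(\e)\big]&=\tfrac1\e(m,\nabla\varphi)_\e+O(\e\mu),\label{mass}\\
D_t\big[(m,\psi)_\e+O(\e)\big]&=\tfrac1{3\e}(\eta,\dive\psi)_\e+(\Pi,\nabla\psi)_\e+O(\e\mu),\label{mo}\\
D_t\big[(\chi_\alpha m_\alpha,\varphi)_\e+O(\e)\big]&=\sum_\beta(1+\tfrac12\delta_{\alpha\beta})(\chi_\alpha\Pi_{\alpha\beta},\partial_\beta\varphi)_\e+O(\e\mu).\label{stag}
\end{align}
The constants depend on the test function only through its support and its $C^4$ norm.
\end{lemma}
\begin{proof}
Let $\varphi^\pm=\varphi(x\pm\frac\e2c)$. By \eqref{mid},
\[
Y_k(t+\e^2)=\pm\,\e^d\sum_x\av{kF^*\varphi^+}(x,t),
\]
with the plus sign if $k$ is preserved and the minus sign if it is reversed. Since $F^*-F=\e(N^*-N)$,
\[
F^*\varphi^+-F\varphi^-=\e(N^*-N)\big(\varphi+O(\e^2)\big)+\bar F\big(\e c\cdot\nabla\varphi+O(\e^3)\big).
\]
With \eqref{L1} this proves \eqref{Yk}. By \eqref{dec} we have $\av{c\bar F}=m$ and $\av{c\otimes c\,\bar F}=\frac13\eta I+\e\Pi$. So the weights $k=1$ and $k=c_\alpha$ give \eqref{mass} and \eqref{mo}. The weight $k=\chi_\alpha c_\alpha$ gives
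\[
D_tY_k=\tfrac1{3\e}(\chi_\alpha\eta,\partial_\alpha\varphi)_\e+\sum_\beta(\chi_\alpha\Pi_{\alpha\beta},\partial_\beta\varphi)_\e+O(\e\mu).
\]
To remove the singular term, let $\tilde Y$ correspond to the reversed weight $\tilde k=\chi_\alpha(1-c_\alpha^2)$ and to the test function $\partial_\alpha\varphi$. Expanding as above,
\[
\e^2D_t\tilde Y=-2(\av{\tilde k\bar F},\partial_\alpha\varphi)_\e+O(\e^2\mu),\qquad\av{\tilde k\bar F}=\chi_\alpha\big(\tfrac23\eta-\e\Pi_{\alpha\alpha}\big).
\]
The equation for $Y_k+\frac\e4\tilde Y$ is \eqref{stag}.
\end{proof}

We pass to a subsequence along which the following weak limits exist, together with those of the initial values:
\[
\ue\rightharpoonup u,\quad \chi_\alpha\ue_\alpha\rightharpoonup\sigma_\alpha,\quad \one_G(N^*-N)\rightharpoonup Z,\quad\chi_\alpha\one_G(N^*-N)\rightharpoonup Z^\alpha .
\]
Here $u,\sigma_\alpha\in L^\infty(0,\infty;L^2)$ and $Z,Z^\alpha\in L^2(\R^d\times(0,\infty))$. All of them vanish a.e.\ outside $\Omega$.

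If $D_ty=O(\mu)$, then $|y(t)-y(s)|\le C(|t-s|+\e^2)^{1/2}$ on $[0,T]$. So \eqref{mo}, \eqref{stag} and the Arzel\`a--Ascoli theorem give, locally uniformly in $t\ge0$,
\begin{equation}\label{unif}
(m,\psi)_\e\to\int u\cdot\psi\,dx,\qquad(\chi_\alpha m_\alpha,\varphi)_\e\to\int\sigma_\alpha\varphi\,dx,
\end{equation}
for solenoidal $\psi\in C_c^\infty(\Omega)^d$ and for $\varphi\in C_c^\infty(\R^d)$. The limits are continuous in time, after modification on a null set. In particular, for fixed $\delta$, $S_\alpha\to j_\delta*\sigma_\alpha$ locally uniformly.

\subsection{The viscous stress and the no-slip condition}

\begin{proposition}\label{noslip}
For every $T$ we have $u\in L^2(0,T;\VV)$ and $\sigma_\alpha\in L^2(0,T;H^1(\Omega))$. In $\Omega\times(0,\infty)$,
\begin{gather}
Z^{(2)}=3\,c\otimes c:\nabla u,\qquad 3\av{c\otimes c\,Z}=\nabla u+\nabla u^T,\label{Z1}\\
3\av{c_\alpha c_\beta Z^\alpha}=(1+2\delta_{\alpha\beta})\partial_\beta\sigma_\alpha .\label{Z2}
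\end{gather}
\end{proposition}
\begin{proof}
The left side of \eqref{Yk} tends to zero as a distribution in time. The weight $k=1$ gives $\dive u=0$. The indicator of a pair $\{c,-c\}$ gives
\[
\tfrac12(Z_c+Z_{-c})=3\,c\cdot\nabla(c\cdot u).
\]
Both weights are preserved at the wall, so these identities hold in all of $\R^d\times(0,\infty)$. The matrices $c\otimes c$ span the symmetric matrices. By Korn's inequality in $\R^d$ we get $u\in L^2(0,T;H^1(\R^d))$. Since $u$ vanishes outside $\Omega$, it belongs to $L^2(0,T;\VV)$. Now \eqref{Z1} follows from \eqref{mom}.

By Proposition \ref{osc}, $\chi_\alpha\re$ and $\chi_\alpha\ue_\beta$, $\beta\ne\alpha$, tend weakly to zero. Hence $\chi_\alpha\bar F_c\to3c_\alpha\sigma_\alpha$ in distributions. We use \eqref{Yk} in $\Omega$, with $\chi_\alpha$ times the indicator of one velocity $c$ such that $c_\alpha\neq0$. This gives
\[
Z^\alpha_c=3c_\alpha\,c\cdot\nabla\sigma_\alpha .
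\]
These velocities span $\R^d$, so $\nabla\sigma_\alpha\in L^2(\Omega\times(0,\infty))$. Identity \eqref{Z2} follows from \eqref{mom}.
\end{proof}

\subsection{The equation for the staggered momenta}

\begin{proposition}\label{seq}
For every $\varphi\in H^1(\Omega)$ and $t\ge0$,
\begin{equation}\label{sw}
\int_\Omega(\sigma_\alpha(t)-\sigma_{\alpha,0})\varphi\,dx=\int_0^t\!\!\int_\Omega(\sigma_\alpha b^\alpha-\nu A^\alpha\nabla\sigma_\alpha)\cdot\nabla\varphi\,dxds .
\end{equation}
\end{proposition}
\begin{proof}
Up to alternating terms,
\[
\chi_\alpha(U_\alpha+\chi_\alpha S_\alpha)(U_\beta+\chi_\beta S_\beta)=(1+\delta_{\alpha\beta})S_\alpha U_\beta .
\]
For fixed $\delta$, the factor $S_\alpha$ converges strongly and $U_\beta$ converges weakly. Letting $\e\to0$ and then $\delta\to0$, we obtain from Proposition \ref{osc}
\[
\chi_\alpha\ue_\alpha\ue_\beta\to(1+\delta_{\alpha\beta})\sigma_\alpha u_\beta\quad\text{in }\mathcal D'(\Omega\times(0,\infty)).
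\]
By \eqref{Pi} and \eqref{Z2}, the flux in \eqref{stag} therefore converges in $\Omega\times(0,\infty)$ to $\sigma_\alpha b^\alpha-\nu A^\alpha\nabla\sigma_\alpha$.

By Corollary \ref{stress} this flux is uniformly integrable up to the wall, away from $\Gamma$. So it converges weakly in $L^1(K\times(0,T))$ for compact $K\subset\R^d\setminus\Gamma$, the limit being extended by zero outside $\Omega$. This proves \eqref{sw} for $\varphi\in C_c^\infty(\R^d\setminus\Gamma)$. Since $H^1(\Omega)\subset L^4(\Omega)$, the limit flux lies in $L^1(0,T;L^2(\Omega))$, and we conclude by density.
\end{proof}

The drift $b^\alpha$ is not solenoidal and has only the regularity of a Leray solution. Nevertheless we can prove uniqueness, because \eqref{ls} is a scalar equation in conservation form.

\begin{proposition}\label{uniq}
If $\sigma_{\alpha,0}=0$, then $\sigma_\alpha=0$ in $\Omega\times(0,\infty)$.
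\end{proposition}
\begin{proof}
We drop the index $\alpha$ and extend $\sigma$ by zero for $t<0$. The function $h=-\dive(\sigma b)$ belongs to $L^1(\Omega\times(0,T))$. Since $b(t)\in H_0^1(\Omega)$, equation \eqref{sw} reads
\[
\frac d{dt}\int_\Omega\sigma\varphi+\nu\int_\Omega A\nabla\sigma\cdot\nabla\varphi=\int_\Omega h\varphi,\qquad\varphi\in H^1\cap L^\infty .
\]
Let $\Theta(s)=\sqrt{s^2+\lambda^2}-\lambda$, with $\lambda>0$. We mollify the equation in time, and test it with $\Theta'$ of the mollified $\sigma$. The diffusion term is nonnegative. Since $|\Theta'|\le1$, we can remove the mollification and obtain, for a.e.\ $t$,
\[
\int_\Omega\Theta(\sigma(t))\le\int_0^t\!\!\int_\Omega h\,\Theta'(\sigma)=\int_0^t\!\!\int_\Omega\big(\Theta(\sigma)-\sigma\Theta'(\sigma)\big)\dive b .
\]
We have $|\Theta(s)-s\Theta'(s)|\le\min\{\lambda,|s|\}$, and $\sigma\dive b$ is integrable. So the right side tends to zero with $\lambda$, and $\int_\Omega|\sigma(t)|=0$ by Fatou's lemma.
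\end{proof}

\section{Acoustic waves}

\subsection{The convective term}
We adapt the argument of \cite{LM} to discrete time.

\begin{proposition}\label{conv}
For every solenoidal $\psi\in C_c^\infty(\Omega\times[0,\infty))$,
\[
\iint\ue\otimes\ue:\nabla\psi\to\iint\Big(u\otimes u+\sum_\alpha\sigma_\alpha^2e_\alpha\otimes e_\alpha\Big):\nabla\psi .
\]
\end{proposition}
\begin{proof}
Since $\ue$ is bounded in $L^\infty_tL^2_x$, we may assume that $\psi$ vanishes near $t=0$. By Proposition \ref{osc} we may replace $\ue$ by $U+\sum\chi_\alpha S_\alpha e_\alpha$. Up to alternating terms, the tensor square of this field is $U\otimes U+\sum S_\alpha^2e_\alpha\otimes e_\alpha$, and $S_\alpha$ converges strongly. So it is enough to show, for small fixed $\delta$ and $u_\delta=j_\delta*u$, that
\begin{equation}\label{UU}
\iint U\otimes U:\nabla\psi\to\iint u_\delta\otimes u_\delta:\nabla\psi .
\end{equation}
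We use the identity
\[
\dive(U\otimes U)_\alpha=U_\alpha\dive U+\sum_\beta U_\beta(\partial_\beta U_\alpha-\partial_\alpha U_\beta)+\tfrac12\partial_\alpha|U|^2 .
\]
The last term does not contribute. The value of $\partial_\beta U_\alpha-\partial_\alpha U_\beta$ at a point is the pairing of $m$ with a solenoidal test field. By \eqref{unif} it converges uniformly on the support of $\psi$, so the middle term has the expected limit.

For the first term we apply \eqref{mass} and \eqref{mo} to $j_\delta(x-\cdot)$. On the support of $\psi$ we obtain functions $\tilde\eta=J_\delta\eta+O(\e)$ and $\tilde U=U+O(\e)$ such that
\[
\e D_t\tilde\eta=-\dive U+O(\e\mu),\qquad\e D_t\tilde U=-\tfrac13\nabla J_\delta\eta+O(\e\mu).
\]
Since $\e\mu\le C$, the discrete product rule gives
\[
U\dive U=-\e D_t(\tilde\eta\tilde U)-\tfrac16\nabla(J_\delta\eta)^2+O(\e\mu).
\]
Tested with $\psi$, this tends to zero. As $\dive u_\delta=0$, we have proved \eqref{UU}.
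\end{proof}

\subsection{Strong convergence in exterior domains}

\begin{proposition}\label{strong}
If $\Omega$ is unbounded, then $(\re,\ue)\to(0,u)$ strongly in $L^2_{loc}(\Omega\times(0,\infty))$.
\end{proposition}
\begin{proof}
Consider $\mathcal H=L^2(\Omega)\times L^2(\Omega)^d$ with the squared norm $\frac13\|\varphi\|^2+\|\psi\|^2$. The acoustic operator
\[
\mathcal L(\varphi,\psi)=(-\dive\psi,-\tfrac13\nabla\varphi),\qquad D(\mathcal L)=H^1(\Omega)\times H_0(\dive),
\]
is skew-adjoint, and $C_c^\infty(\R^d)|_\Omega\times C_c^\infty(\Omega)^d$ is a core. Its kernel is $\{0\}\times\HH$. It has no other eigenvalue. Indeed, an $L^2$ solution of the Helmholtz equation vanishes near infinity by Rellich's theorem, and then in $\Omega$ by analyticity.

Let $W^\e=(\re,\ue)$, which is bounded in $\mathcal H$ uniformly in time. Fix $L$ and take any times $t_\e\in[0,T]$. The integral of $\mu$ over $(t_\e,t_\e+\e L)$ tends to zero. Hence \eqref{mass}, \eqref{mo} and \eqref{b2} show that, along a subsequence, $W^\e(t_\e+\e\tau)$ converges weakly in $\mathcal H$, uniformly for $\tau\in[0,L]$. They also show that the limit satisfies
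\[
\frac d{d\tau}(W,\Phi)=-(W,\mathcal L\Phi)
\]
for all $\Phi$ in the core. Therefore $W(\tau)=e^{\tau\mathcal L}W(0)$, with $\|W(0)\|\le C$. For $\Phi\perp\ker\mathcal L$, Lemma \ref{rage} now gives
\[
\lim_{L\to\infty}\limsup_{\e\to0}\sup_{0\le t\le T}\frac1{\e L}\int_t^{t+\e L}|(W^\e(s),\Phi)|^2ds=0 .
\]
Thus $(W^\e,\Phi)\to0$ in $L^2(0,T)$ for such $\Phi$. For $\Phi\in\ker\mathcal L$ we use \eqref{unif} and density. It follows that $(W^\e,\Phi)\to((0,u),\Phi)$ in $L^2(0,T)$ for every $\Phi\in\mathcal H$.

In particular, for fixed $\delta$, $J_\delta\eta\to0$ and $U\to j_\delta*u$ strongly in $L^2_{loc}$. Proposition \ref{osc} then shows that $\re\to0$ and that
\[
\lim_{\delta\to0}\limsup_{\e\to0}\|\ue_\alpha-u_\alpha-\chi_\alpha\,j_\delta*\sigma_\alpha\|_{L^2(K)}=0
\]
for compact $K\subset\Omega\times(0,\infty)$. The convergence of $\ue$ in the statement is to be understood in this sense, that is, after subtraction of the staggered part. When all the $\sigma_\alpha$ vanish, which is the only case used below, it says that $\ue\to u$ in $L^2(K)$.
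\end{proof}

\section{Proof of the Theorems \ref{main} and \ref{gen}}

We begin with Theorem \ref{gen}. The regularity of the limits and equation \eqref{ls} are Propositions \ref{noslip} and \ref{seq}. In \eqref{mo} take a solenoidal $\psi$, so that the singular term vanishes. Multiply by a test function of time and sum by parts. By \eqref{Pi}, \eqref{Z1} and Proposition \ref{conv}, the limit is the weak form of \eqref{lu}.

Now assume \eqref{ID}. We prove the four statements of Theorem \ref{main}.
\begin{itemize}
\item[{\bf(i)}] This follows from \eqref{b1}, \eqref{b2}, \eqref{unif} and Proposition \ref{noslip}.

\item[{\bf(ii)}] Since $\ue(\cdot,0)$ converges strongly and $\chi_\alpha\rightharpoonup0$, we have $\sigma_{\alpha,0}=0$. By Proposition \ref{uniq} all the $\sigma_\alpha$ vanish, and \eqref{lu} is the Navier Stokes system.

It remains to prove \eqref{EI}. On the set $G$ of Corollary \ref{good}, the states $f$, $f^*$, $M$ tend to $w$ uniformly. By Taylor's formula and Bessel's inequality $|F|^2\ge3|m|^2$, we have on $G$
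\[
\e^{-2}H(f)=(\tfrac12+o(1))|F|^2\ge(\tfrac32-o(1))|\ue|^2 .
\]
Fix $t\ge0$. By \eqref{unif}, every weak limit point of $\one_G\ue(t)$ has the projection $u(t)$ on $\HH$. Hence
\begin{equation}\label{lo1}
\liminf_{\e\to0}E^\e(t)\ge\tfrac32\liminf_{\e\to0}\|\one_G\ue(t)\|_{L^2}^2\ge\tfrac32\|u(t)\|_{L^2}^2 .
\end{equation}
The dissipation in \eqref{ent} is nonnegative everywhere. On $G$ its density equals
\[
\tfrac12\big(|N^{(2)}|^2-|N^{*(2)}|^2\big)+\tfrac12\big(|N^\perp|^2-|N^{*\perp}|^2\big)+o(q^2).
\]
By \eqref{cons} this is at least $3\nu|(N^*-N)^{(2)}|^2$, up to an error which tends to zero in $L^1$. By \eqref{Z1} and \eqref{mom},
\[
\int|Z^{(2)}|^2dx=\frac12\int|\nabla u+\nabla u^T|^2dx=\int|\nabla u|^2dx .
\]
So weak lower semicontinuity gives
\begin{equation}\label{lo2}
\liminf_{\e\to0}\big(E^\e(0)-E^\e(t)\big)\ge3\nu\int_0^t\!\!\int_\Omega|\nabla u|^2dxds .
\end{equation}
Adding \eqref{lo1} and \eqref{lo2} and using \eqref{ID}, we obtain \eqref{EI}.

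\item[{\bf(iii)}] Since the $\sigma_\alpha$ vanish, Proposition \ref{strong} gives the convergence on compact subsets of $\Omega\times(0,\infty)$. By Proposition \ref{equi} and Vitali's theorem it extends to $K\times(0,T)$.

\item[{\bf(iv)}] If \eqref{EI} is an equality at time $t$, then \eqref{lo2} gives $\limsup E^\e(t)\le\frac32\|u(t)\|_{L^2}^2$. Comparing with \eqref{lo1}, we see that $\one_G\ue(t)\to u(t)$ strongly in $L^2$, and that the contribution of $G^c$ to $E^\e(t)$ tends to zero. Since $|\ue|^2\le C\e^{-2}H(f)$, we conclude that $\ue(t)\to u(t)$ in $L^2(\R^d)$. \qed
\end{itemize}

\end{document}
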